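\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ED}{ED}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\Dict}{\mathrm{Dict}}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\Build}{\mathrm{Build}}
\newcommand{\Grammar}{\mathrm{Grammar}}

\title{Locally consistent decomposition of strings by sampling substrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the string decomposition theorem of Bhattacharya and Kouck\'y (STOC 2023).
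The theorem cuts a string, in near-linear time, into blocks that have grammars of size $\OO(k)$, in such a way that two strings at edit distance at most $k$ are likely to be cut at corresponding points of an optimal alignment.
Our algorithm marks each word of length $\ell=2,4,8,\dots$ with probability about $1/(k\ell\log n)$ and cuts the string wherever a marked word occurs.
It needs neither locally consistent parsing nor any treatment of periodic substrings.
The grammars have size $O(k\log^3 n)$, which is slightly below the original bound.
\end{abstract}

\section{Introduction}

The edit distance $\ED(x,y)$ of strings $x$ and $y$ is the least number of insertions, deletions and substitutions of symbols that turn $x$ into $y$.
For strings of length at most $n$, dynamic programming finds it in time $O(n^2)$~\cite{WF74}, and time $O(n+k^2)$ suffices when the distance is at most $k$~\cite{LMS98}.

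In sketching, $x$ and $y$ are summarized separately using shared randomness, and their distance has to be recovered from the two summaries whenever it is at most $k$.
Belazzougui and Zhang~\cite{BZ16} achieved this with sketches of size $\OO(k^8)$, where $\OO(\cdot)$ suppresses factors polynomial in $\log n$.
Jin, Nelson and Wu~\cite{JNW21} reduced the size to $\OO(k^3)$, and Kociumaka, Porat and Starikovskaya~\cite{KPS21} to $\OO(k^2)$.

A sketch has to prepare one string for alignment with another string that it never sees.
The three constructions above do so by the random walk of Chakraborty, Goldenberg and Kouck\'y~\cite{CGK16}.
Bhattacharya and Kouck\'y~\cite{BK23a} found a different way, which is to cut each string into highly compressible blocks.
Their main theorem is the following.

\begin{theorem}[String decomposition~\cite{BK23a}]\label{t-main}
Given $1\le k\le n$ and a string $x$ of length at most $n$, a randomized algorithm can compute in time $\OO(|x|)$ grammars $G^x_1,\dots,G^x_s$ that, with probability $1-O(1/n)$, have size $\OO(k)$ each and satisfy $x=\eval(G^x_1)\cdots\eval(G^x_s)$.
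Moreover, let $y$ be a string of length at most $n$ with $\ED(x,y)\le k$, and let $G^y_1,\dots,G^y_{s'}$ be the output on $y$ for the same random choices.
Then with probability at least $4/5$ all of the following hold:
\begin{enumerate}
\item $s=s'$,
\item there are at most $k$ indices $i$ with $G^x_i\ne G^y_i$, and
\item $\ED(x,y)=\sum_i \ED(\eval(G^x_i),\eval(G^y_i))$.
\end{enumerate}
\end{theorem}

Here $\eval(G)$ is the string generated by $G$.
The proof in~\cite{BK23a} alternates compression and random splitting for $O(\log n)$ rounds.
A compression round collapses runs, pairs up the other symbols using Cole--Vishkin coloring, and hashes the pairs to new symbols.
The cuts are chosen in the compressed strings, so the analysis has to follow the alignment of $x$ and $y$ through all the rounds and show that the region disturbed by an edit stays short.

In this paper we give a simpler proof of Theorem~\ref{t-main}.
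We choose all cuts at once and directly in the input string, so their consistency follows from a single union bound.
Compression comes afterwards.
It is deterministic, it treats each block separately, and its analysis never involves a second string.
Apart from finite field arithmetic, the only tool that we use without proof is the suffix tree.

The simplification costs nothing in the parameters.
Our grammars have size $O(k\log^3 n)$, compared with $O(k\log^3 n\log^* n)$ in~\cite{BK23a}, and they do not need run-length rules.
The time bound and the identity $x=\eval(G^x_1)\cdots\eval(G^x_s)$ hold for every outcome of the $O(\log^2 n)$ random bits.

The $\OO(k^2)$-size sketch of~\cite{BK23a} uses Theorem~\ref{t-main} as a black box, so it can be run with our decomposition.
Some other applications use properties of the original algorithm that are not part of the theorem.
The rolling sketch of~\cite{BK23a} updates the decomposition in compressed form, and Kouck\'y and Saks~\cite{KS24} need similar blocks to get similar grammars.
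We do not claim these additional properties.

\subsection{Related work}

Bhattacharya and Kouck\'y~\cite{BK23b} applied their decomposition to streaming pattern matching with edits.
Kouck\'y and Saks~\cite{KS24} applied it recursively and obtained sketches of size $k\cdot 2^{O(\sqrt{\log n\log\log n})}$.
Both papers build on the construction of~\cite{BK23a}, and we are not aware of a different proof of Theorem~\ref{t-main}.
From~\cite{BK23a} we keep the plan of avoiding cuts near the edits of a fixed optimal alignment, and the use of $O(\log n)$ pair-wise independent functions in place of a fully random one.

Cutting a string where the hash of a sliding window takes a special value is known as content-defined chunking; see Muthitacharoen, Chen and Mazi\`eres~\cite{MCM01}.
Zhang and Zhang~\cite{ZZ19} used hash-based partitions for edit similarity joins, and~\cite{BK23a} observes that a single window length suffices for random strings.
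Selecting windows of length $\ell$ by their content at a rate of about $1/\ell$ is also the idea behind the synchronizing sets of Kempa and Kociumaka~\cite{KK19}.

Raskhodnikova, Ron, Rubinfeld and Smith~\cite{RRRS13} proved that a string with few distinct substrings has a short Lempel--Ziv parsing.
Rytter~\cite{Ryt03} and Charikar et al.~\cite{CLL05} turn such a parsing into a small grammar by repeatedly extracting substrings from a grammar of small height.
Thus our compression step (Lemma~\ref{l-grammar}) is essentially known, and we prove it to keep the paper self-contained.
The proof applies substring extraction to the block tree of Belazzougui et al.~\cite{BCG21}, and it counts nodes by distinct substrings as Kociumaka, Navarro and Prezza~\cite{KNP23} do.
The sum that we call the weight of a string appears in the work of Kociumaka, Navarro and Olivares~\cite{KNO22}.
Our contribution is the cutting rule, together with the observation that this one weight controls both the size of the grammars and the effect of edits.

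\subsection{Our techniques}

Fix a length $\ell$, mark every word of length $\ell$ with probability $p$, and cut the string inside every occurrence of a marked word.
The $k$ edits touch at most $2k\ell$ windows of length $\ell$ in $x$ and $y$, and all other windows are common to both strings.
So if $p$ is well below $1/(k\ell)$, then $x$ and $y$ are likely to be cut in the same way.
On the other hand, a block contains no marked word, so it is unlikely to have many more than $(\log n)/p$ \emph{distinct} substrings of length $\ell$.

For a single $\ell$ this does not give a grammar of size $\OO(k)$.
We therefore use all the lengths $\ell=2,4,8,\dots$ together, with $p$ proportional to $1/\ell$.
This costs one logarithmic factor in the union bound.
Now each block has $\OO(k\ell)$ distinct substrings of length $\ell$ for every such $\ell$.
Periodicity causes no difficulty, because only distinct words are counted.
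If a marked word occurs many times then it makes many cuts, but it makes them in both strings.

It remains to compress a block.
For each $\ell$ we divide it into tiles of length $\ell$.
We generate a tile of length $2\ell$ from the at most three tiles of length $\ell$ that cover the leftmost occurrence of its content.
Around a leftmost occurrence there are $\ell$ windows of length $8\ell$ that are themselves leftmost occurrences.
The block has only $\OO(k\ell)$ of those, so only $\OO(k)$ tiles of each length are ever needed.

Section~\ref{s-prelim} sets up grammars and the random marking.
Section~\ref{s-decomposition} contains the algorithm and its analysis, and Section~\ref{s-param} lists the parameters.

\section{Notations and preliminaries}\label{s-prelim}

We fix integers $n\ge2$ and $1\le k\le n$.
As in~\cite{BK23a}, strings are over an alphabet $\Sigma$ of size polynomial in $n$.
Logarithms are binary.
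We set $L=\lceil\log n\rceil$, and we let $D$ be the least power of two with $D\ge 60kL^2$.

The positions of a string $x$ are $1,\dots,|x|$, and $\eps$ is the empty string.
For an interval $I$ of positions, $x[I]$ is the substring at these positions, which we call the \emph{content} of $I$.
A word is \emph{dyadic} if its length is one of $2,4,8,\dots$ and does not exceed $n$.
There are at most $L$ such lengths.
The \emph{weight} of a set $W$ of dyadic words is
\[
\mu(W)=\sum_{w\in W}\frac1{|w|}.
\]
For a string $B$ of length at most $n$, let $\Dict(B)$ be the set of dyadic words that occur in $B$, and let $d_\ell(B)$ be the number of distinct substrings of $B$ of length $\ell$.
The weight of $B$ is
\[
\mu(B)=\mu(\Dict(B))=\sum_{j\ge1}\frac{d_{2^j}(B)}{2^j}.
\]

We use the following standard fact.
It is obtained by storing in each node of the suffix tree the least starting position of a suffix below that node.

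\begin{proposition}[\cite{McC76}]\label{p-suffix}
A string $B$ of length at most $n$ can be preprocessed deterministically in time $\OO(|B|)$ so that the leftmost occurrence in $B$ of any given non-empty substring $w$ can be found in time $\OO(|w|)$.
\end{proposition}

\subsection{Grammars}

A \emph{grammar} $G$ is a list of rules $c\to ab$, in which $c$ is a new symbol and each of $a,b$ is either in $\Sigma$ or defined by an earlier rule.
New symbols are numbered in the order of their creation.
A symbol $a\in\Sigma$ has $\eval(a)=a$ and height $0$.
For a rule $c\to ab$ we set $\eval(c)=\eval(a)\eval(b)$, and the \emph{height} of $c$ is one more than the larger of the heights of $a$ and $b$.
We store $|\eval(c)|$ with each symbol $c$.
The list ends with a starting rule $\#\to c$, and $\eval(G)=\eval(c)$.
The empty string has the grammar consisting of the rule $\#\to\eps$.
The \emph{size} $|G|$ is the number of rules.
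These grammars are a special case of those in~\cite{BK23a}, which may also have powers $a^r$ on the right hand side.

\begin{proposition}[Trimming]\label{p-trim}
Let $c$ be a symbol of height at most $h$, and let $I$ be a non-empty interval of positions of $\eval(c)$.
By adding at most $2h$ rules, in time $\OO(h+1)$, we can obtain a symbol of height at most $h$ that evaluates to $\eval(c)[I]$.
\end{proposition}

\begin{proof}
Consider the derivation tree of $c$, whose leaves are the positions of $\eval(c)$.
To a node that has a leaf in $I$ we assign a symbol generating just its leaves in $I$, by the following recursion from the root.
If all its leaves are in $I$, the node keeps its own symbol and the recursion stops.
Otherwise, if only one child has a leaf in $I$, the node takes the symbol assigned to that child.
If both children do, we join their assigned symbols by a new rule.
By induction, no node is assigned a symbol higher than its own.
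A node at which the recursion does not stop has leaves both inside and outside $I$, so it is a proper ancestor of the first or the last leaf of $I$.
There are at most $2h$ such nodes.
\end{proof}

\subsection{Random hash functions}\label{s-hash}

We want to mark a dyadic word $w$ with probability roughly $L/(D|w|)$, using a hash function that is easy to evaluate on all windows of a string.
Let $q$ be the least power of two exceeding $\max(n^8,nD,|\Sigma|)$.
Constructing the field $\F_q$ and performing an operation in it take deterministic time $\OO(1)$~\cite{Sho90}.
We identify $\F_q$ with $\{0,\dots,q-1\}$ through binary representation, and $\Sigma$ with a set of non-zero elements.

Choose $z,a_1,b_1,\dots,a_{3L},b_{3L}\in\F_q$ uniformly and independently.
This is all the randomness we use.
For a word $w$ define its Karp--Rabin fingerprint~\cite{KR87} and its hash values by
\[
\varphi(w)=\sum_{p=1}^{|w|}w[p]\,z^{p-1}
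\qquad\text{and}\qquad
h_i(w)=a_i\varphi(w)+b_i .
\]
A dyadic word $w$ is \emph{marked by $h_i$} if, as an integer, $h_i(w)<q/(D|w|)$.
The threshold is an integer, so this has probability exactly $1/(D|w|)$, for every fixed $z$.
A word is \emph{marked} if it is dyadic and is marked by at least one of $h_1,\dots,h_{3L}$.

\begin{proposition}\label{p-mark}
Let $W$ be a fixed set of dyadic words.
\begin{enumerate}
\item The probability that $W$ contains a marked word is at most $3L\mu(W)/D$.
\item If $|W|\le n^2$ and $\mu(W)\ge 2D$, then the probability that $W$ contains no marked word is at most $2/n^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first item is the union bound.
For the second, note that the fingerprints of two different words of $W$ are different polynomials in $z$ of degree less than $n$.
This includes words of different lengths, since symbols are non-zero.
So $\varphi$ is one-to-one on $W$ except with probability $|W|^2n/q\le1/n^3$.

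Fix a $z$ for which it is one-to-one.
For each $i$, the values $h_i(w)$, $w\in W$, are then uniform and pair-wise independent.
Hence the number $X_i$ of words of $W$ marked by $h_i$ has $\E[X_i]=\mu(W)/D\ge2$ and $\Var[X_i]\le\E[X_i]$.
Chebyshev's inequality gives $\Pr[X_i=0]\le1/\E[X_i]\le1/2$.
With $z$ fixed, the variables $X_1,\dots,X_{3L}$ are independent, so they all vanish with probability at most $2^{-3L}\le1/n^3$.
\end{proof}

\section{Decomposition algorithm}\label{s-decomposition}

The algorithm has two steps.
The function $\Split$ cuts the input $x$ into blocks $B^x_1,\dots,B^x_s$ according to the marked words.
Then the deterministic function $\Grammar$ is applied to each block, and the output is $G^x_i=\Grammar(B^x_i)$ for $i=1,\dots,s$.

\subsection{Algorithm description}

$\Split$.
Every occurrence of a marked word makes a cut between its last two symbols.
In particular, \emph{no block contains a marked word}.
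A string without cuts, including the empty string, forms a single block.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{$\Split(x)$}
\KwIn{A string $x$ of length at most $n$.}
\KwOut{Blocks whose concatenation is $x$.}
\ForEach{interval $I$ of $x$ whose length is one of $2,4,8,\dots$}{
  \lIf{$x[I]$ is marked}{place a cut between the last two positions of $I$.}
}
Return the pieces into which the cuts divide $x$, from left to right.\;
\end{algorithm}

\medskip
$\Grammar$.
Let $B$ be a non-empty block and let $J=\lceil\log|B|\rceil\le L$.
For $j=0,\dots,J$, divide the positions of $B$ from left to right into intervals of length $2^j$, of which the last may be shorter.
These are the \emph{tiles of level $j$}.
For $j\ge 1$, an interval of length at most $2^j$ meets at most three tiles of level $j-1$.
The function $\Build$ returns a symbol for a given tile, and it appends the rules it needs to a common list.

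\begin{algorithm}[H]
\DontPrintSemicolon
\caption{$\Build(T,j)$}
\KwIn{A tile $T$ of level $j$ in $B$.}
\KwOut{A symbol that evaluates to $B[T]$.}
\lIf{$j=0$}{return the symbol $B[T]$.}
\lIf{$\Build(T,j)$ has been computed before}{return the stored answer.}
Let $I$ be the interval of the leftmost occurrence of $B[T]$ in $B$.\;
Let $T_1,\dots,T_r$, where $r\le3$, be the tiles of level $j-1$ that meet $I$, from left to right.\;
Call $\Build(T_i,j-1)$ for $i=1,\dots,r$, and join the answers into one symbol $c$ using $r-1$ rules.\;
Trim $c$ to the positions corresponding to $I$ by Proposition~\ref{p-trim}. Store and return the result.\;
\end{algorithm}

\medskip
The function $\Grammar(B)$ starts with an empty list of rules, computes $c=\Build(T,J)$ for the only tile $T$ of level $J$, and adds the rule $\#\to c$.
For $B=\eps$ it returns the single rule $\#\to\eps$.
The resulting grammar depends only on the string $B$.

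\subsection{Correctness of the decomposition algorithm}

We prove Theorem~\ref{t-main} in the following more precise form.
Let $S=100DL=O(k\log^3n)$.

\begin{theorem}\label{t-decomposition}
Let $x$ and $y$ have length at most $n$, and let $\ED(x,y)\le k$.
Run the algorithm on both strings with the same hash functions, and call the outputs $G^x_1,\dots,G^x_s$ and $G^y_1,\dots,G^y_{s'}$.
\begin{enumerate}
\item For every choice of the hash functions, the run on $x$ takes time $\OO(|x|)$ and $x=\eval(G^x_1)\cdots\eval(G^x_s)$.
\item With probability at least $1-1/n$, every $G^x_i$ has size at most $S$.
\item With probability at least $1-\ED(x,y)/(10k)\ge9/10$, we have $s=s'$, at most $k$ indices $i$ satisfy $G^x_i\ne G^y_i$, and $\ED(x,y)=\sum_i\ED(\eval(G^x_i),\eval(G^y_i))$.
\end{enumerate}
\end{theorem}

The proof consists of three lemmas.
The first two concern a single string: its blocks have small weight, and a string of small weight gets a small grammar.

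\begin{lemma}\label{l-weight}
Let $|x|\le n$.
With probability at least $1-1/n$, every block $B$ of $\Split(x)$ has $\mu(B)<2D$.
\end{lemma}

\begin{proof}
The substrings $B$ of $x$ with $\mu(B)\ge2D$ do not depend on the hash functions.
They have length at least two, so there are at most $n^2/2$ of them.
Such a substring can be a block only if $\Dict(B)$ contains no marked word.
Since $|\Dict(B)|\le n^2$, this has probability at most $2/n^3$ by the second item of Proposition~\ref{p-mark}.
The union bound completes the proof.
\end{proof}

\begin{lemma}\label{l-grammar}
Let $|B|\le n$.
Then $\Grammar(B)$ runs in time $\OO(|B|)$ and returns a grammar $G$ with $\eval(G)=B$ and $|G|\le1+6L(9L+8\mu(B))$.
\end{lemma}

\begin{proof}
We may assume $B\ne\eps$.
By induction on $j$, the call $\Build(T,j)$ returns a symbol of height at most $2j$ that evaluates to $B[T]$.
Indeed, joining at most three symbols raises the height by at most two, trimming does not raise it, and $B[I]=B[T]$.
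It follows that $\eval(G)=B$, and that a tile of level $j\ge1$ contributes at most $2+4j\le6L$ rules.
By Propositions~\ref{p-suffix} and~\ref{p-trim}, processing a tile $T$ takes time $\OO(|T|)$ apart from the recursive calls.
No tile is processed twice, and the tiles of one level have total length $|B|$, so the total time is $\OO(|B|)$.

Call a tile \emph{used} if $\Build$ is called on it.
Fix a level $j$ and let $\ell=2^j$.
We claim that at most $9+d_{8\ell}(B)/\ell$ tiles of this level are used.

Call an interval \emph{fresh} if it is the leftmost occurrence of its content in $B$.
There are exactly $d_{8\ell}(B)$ fresh intervals of length $8\ell$.
An interval that contains a fresh interval is fresh as well, because an earlier copy of the larger one would contain an earlier copy of the smaller one.

Let $T=(i\ell,(i+1)\ell]$ be a used tile of level $j$ other than the first three and the last six tiles of that level.
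It was called from level $j+1$, so it meets a fresh interval $I$ of length at most $2\ell$.
Thus $I\subseteq((i-2)\ell,(i+3)\ell]$.
Consider the $\ell$ intervals of length $8\ell$ that start in the tile $((i-3)\ell,(i-2)\ell]$.
They end between positions $(i+5)\ell$ and $(i+6)\ell\le|B|$.
So they lie within $B$ and contain $I$, and hence they are fresh.
Different tiles $T$ give different starting positions.
Therefore there are at most $d_{8\ell}(B)/\ell$ such tiles $T$, which proves the claim.

Summing over $j=1,\dots,J$, the number of tiles that contribute rules is at most
\[
9L+8\sum_{j\ge1}\frac{d_{2^{j+3}}(B)}{2^{j+3}}\le9L+8\mu(B).
\]
Each of them contributes at most $6L$ rules, and there is one starting rule.
\end{proof}

The third lemma compares the blocks of two strings.

\begin{lemma}\label{l-align}
Let $|x|,|y|\le n$ and $e=\ED(x,y)$.
With probability at least $1-e/(10k)$, $\Split(x)$ and $\Split(y)$ have the same number of blocks and $\sum_i\ED(B^x_i,B^y_i)=e$.
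\end{lemma}

\begin{proof}
Fix an optimal alignment of $x$ and $y$, independently of the hash functions, and write it as
\[
x=w_0u_1w_1\cdots u_ew_e,\qquad y=w_0v_1w_1\cdots v_ew_e,\qquad |u_j|,|v_j|\le1 .
\]
Call an interval of $x$ or $y$ \emph{dirty} if it does not lie within one of the displayed parts $w_j$.
A dirty interval of $x$ contains either the symbol of a non-empty $u_j$, or the two symbols of $x$ adjacent to an empty $u_j$.
Each $j$ accounts for at most $\ell$ intervals of length $\ell$ in this way.
So $x$ has at most $e\ell$ dirty intervals of length $\ell$, and the same is true of $y$.

Let $W$ be the set of dyadic words that are contents of dirty intervals of $x$ or $y$.
Each of the at most $L$ lengths contributes at most $2e$ to its weight, so $\mu(W)\le2eL$.
By the first item of Proposition~\ref{p-mark}, $W$ contains a marked word with probability at most $6eL^2/D\le e/(10k)$.

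Suppose that it contains none.
Then every occurrence of a marked word in $x$ or $y$ lies within some $w_j$.
So in both strings the cuts are exactly those that $\Split$ makes in $w_0,\dots,w_e$ taken separately, and each cut lies between two symbols of the same $w_j$.
These cuts divide the pattern
\[
w_0\,\Box_1\,w_1\cdots\Box_e\,w_e
\]
into pieces $P_1,\dots,P_s$.
Substituting $u_j$ for each $\Box_j$ turns the pieces into the blocks of $x$, and substituting $v_j$ turns them into the blocks of $y$.
Thus both strings have $s$ blocks.
If $P_i$ contains $e_i$ boxes, then $\ED(B^x_i,B^y_i)\le e_i$.
Editing the blocks one by one transforms $x$ into $y$, so
\[
e\le\sum_{i=1}^s\ED(B^x_i,B^y_i)\le\sum_{i=1}^se_i=e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-decomposition}]
Since $\varphi(uv)=\varphi(u)+z^{|u|}\varphi(v)$, the fingerprints of all intervals of $x$ of length $2\ell$ are obtained from those of length $\ell$ by $O(|x|)$ field operations.
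Testing whether a word with a known fingerprint is marked takes $O(L)$ operations.
So $\Split(x)$ runs in time $\OO(|x|)$.
The blocks concatenate to $x$, and the first item follows by applying Lemma~\ref{l-grammar} to each of them.

By Lemmas~\ref{l-weight} and~\ref{l-grammar}, with probability at least $1-1/n$ every $G^x_i$ has size at most $1+54L^2+96DL$.
This is at most $S$ because $D\ge60L^2$, which proves the second item.

For the third item, suppose that the conclusion of Lemma~\ref{l-align} holds.
Then $s=s'$, and the distances of corresponding blocks add up to $\ED(x,y)\le k$.
In particular, $B^x_i\ne B^y_i$ for at most $k$ indices $i$.
For all other indices $G^x_i=G^y_i$, since a grammar depends only on its block.
\end{proof}

\section{Table of parameters}\label{s-param}

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Definition & Asymptotics & Meaning & Reference\\
\hline\hline
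$L=\lceil\log n\rceil$ & $\log n$ & bound on the number of lengths & Section~\ref{s-prelim}\\ \hline
$D=2^{\lceil\log(60kL^2)\rceil}$ & $k\log^2n$ & half the bound on block weight & Lemma~\ref{l-weight}\\ \hline
$q>\max(n^8,nD,|\Sigma|)$ & $n^{O(1)}$ & field size & Section~\ref{s-hash}\\ \hline
$S=100DL$ & $k\log^3n$ & bound on grammar size & Theorem~\ref{t-decomposition}\\ \hline
\end{tabular}
\end{center}

\end{document}
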